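\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\varepsilon}
\def\ka{\kappa}
\def\lam{\lambda}
\def\om{\omega}
\def\si{\sigma}
\def\su{\subseteq}
\def\sm{\setminus}
\def\res{{\upharpoonright}}
\def\cont{{\mathfrak c}}
\def\dd{{\mathfrak d}}
\def\poset{{\mathbb P}}
\def\tr{{\rm tr}}
\def\supp{{\rm supp}}
\def\val{{\rm val}}
\def\pos{{\rm pos}}
\def\non{{\rm non}}
\def\lsi#1{{\bf \Sigma}^\lam_{#1}}
\def\lpi#1{{\bf \Pi}^\lam_{#1}}
\def\proof{\par\noindent Proof\par\noindent}
\def\qed{\par\noindent QED\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\large Collapsing the $\lam$-Borel hierarchies}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

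\begin{center}
Abstract
\end{center}

\begin{quote}
The $\lam$-Borel sets of reals are generated from the open sets by
complements and unions of size $\lam$. We show that it is consistent,
with the continuum arbitrarily large, that for every $\lam$ of
uncountable cofinality each $\lam$-Borel set is a union of $\lam$
compact sets. So all of these hierarchies can have length two at the
same time. We prove in ZFC that no other $\lam$ below the continuum
can have this property.
\end{quote}

There has been recent work on the length of the $\lam$-Borel hierarchy
on subspaces of $\lam^\lam$, see Agostini, Chapman, Motto Ros, and
Pitton \cite{acmp} and Chapman \cite{chapman}. Here the space is
$2^\om$, and the cardinals of interest are those below the
continuum $\cont$.

\bigskip\noindent
For an infinite cardinal $\lam$ the $\lam$-Borel sets fall into the
following classes:

\begin{enumerate}
\item $\lsi0=\lpi0$ is the family of clopen sets.
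\item For $\al>0$, $\lsi\al$ consists of the unions of $\lam$ sets from
$\bigcup_{\be<\al}\lpi\be$.
\item $\lpi\al$ consists of the complements of the $\lsi\al$ sets.
\end{enumerate}

\noindent As in Miller \cite{miller}, the least $\al\geq 1$ with
$\lpi\al=\lsi\al$ is called the length of the hierarchy. Level one
consists of the open and the closed sets, so the shortest conceivable
length is two. This is the decomposition principle
\begin{quote}
$D(\lam)$: every intersection of $\lam$ open sets is a union of $\lam$
closed sets.
\end{quote}
Under $D(\lam)$ the class $\lsi2$ is closed under complements and
$\lam$-unions. Hence every $\lam$-Borel set is a union of $\lam$
compact sets.

Trivially $D(\lam)$ holds for $\lam\geq\cont$. Below the continuum the
published results go the other way. Miller \cite{miller} proved that
under Martin's Axiom the length is $\lam^+$ for every infinite
$\lam<\cont$, and that in the Cohen model the $\om_1$-Borel hierarchy
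has length $\om_1$ or $\om_1+1$. In the model of Stepr\=ans
\cite{step}, where every set of reals is $\om_1$-Borel, it has length
three. Ciesielski and Pawlikowski \cite{cp} showed that $D(\om_1)$
fails in the iterated Sacks model.

Brendle, Larson, and Todor\v cevi\'c \cite{blt} studied the perfect set
and decomposition properties in the 1970 manuscript in which G\"odel
tried to bound the continuum by $\om_2$. They raised the following
problem, which is also the first question in \cite{miller}.

\begin{question}\label{bltq}
Can $D(\om_1)$ hold when the continuum hypothesis fails?
\end{question}

We show that decomposition can hold at every cardinal of uncountable
cofinality at once, and that even this puts no bound on the continuum.

\begin{theorem}\label{main}
Assume GCH, and let $\ka\geq\om_2$ be a cardinal of uncountable
cofinality. There is a cofinality preserving generic extension in which
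$\cont=\ka$ and, for every cardinal $\lam$ of uncountable cofinality,
every $\lam$-Borel set is a union of $\lam$ compact sets.
\end{theorem}

The restriction on $\lam$ is necessary, see Theorem \ref{zfc}.

The idea is to add generic reals $g_a$ indexed by a linear order. For
$a<b$ the pair $g_a,g_b$ determines compact sets of sequences which
``fit between'' $g_a$ and $g_b$. As seen by the generic reals outside
the interval $[a,b]$, every sequence that fits will be as good as the
true generic reals inside it. An intersection $A$ of $\lam$ open sets
depends on a set $S$ of $\lam$ indices. The order is chosen so that
$\lam$ further indices supply endpoints for all the gaps of $S$, and
these give $\lam$ compact sets whose union is $A$.

The forcing is a creature forcing with bigness and halving in the sense
of Ros{\l}anowski and Shelah \cite{rs}. Its countable support format and
the proofs of Lemmas \ref{cc}--\ref{reading} follow Kellner and Shelah
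\cite{ks} and Fischer, Goldstern, Kellner, and Shelah \cite{fgks}, but
we give all the details. The new ingredient is a finite structure which
has both a Ramsey property and an exchange
property.\footnote{The exchange property is reminiscent of the distal
indiscernible sequences of Simon \cite{simon}. No model theory is used.}
It is built in the first four lemmas.

\bigskip

A {\em board of order} $N\geq0$ is a disjoint union
$U=\bigcup_{m<2^N}U_m$ of nonempty finite linear orders, its
{\em components}, with $|U_0|>|U_1|>\cdots$. Put $U_m=\emptyset$ for
$m\geq 2^N$. For $j<N$, a {\em $j$-set} is a set $Q\su U$ such that
$$|Q\cap U_m|=\left\{
\begin{array}{ll}
|U_{m+2^j}| & \mbox{if $2^{j+1}$ divides $m$}\\
0 & \mbox{otherwise.}
\end{array}\right.$$
Note that $Q$ determines $j$. Let $\pi_Q:Q\to U$ send each nonempty
$Q\cap U_m$ onto $U_{m+2^j}$ in an order preserving way.

A {\em word} is a finite sequence each of whose entries is either a
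point of $U_0$ or a $j$-set for some $j<N$. We write concatenation as
juxtaposition. The {\em legal} words $\si$ and their {\em traces}
$\tr(\si)\su U$ are defined by induction on length.

\begin{enumerate}
\item The empty word is legal and has empty trace.
\item For $t\in U_0$, the word $t\si$ is legal iff $\si$ is legal and $t$
is less than every element of $\tr(\si)\cap U_0$. Its trace is
$\{t\}\cup\tr(\si)$.
\item For a $j$-set $Q$, the word $Q\si$ is legal iff $\si$ is legal and
$\tr(\si)\su Q$. Its trace is $Q\cup\pi_Q[\tr(\si)]$.
\end{enumerate}

\begin{lemma}\label{words}
(a) If entries are deleted from a legal word, the result is legal and
its trace is contained in the original trace. The point entries of a
legal word are strictly increasing.

(b) If $\si_0QQ'\si_1$ and $Q\tau Q'$ are legal, where $Q$ and $Q'$ are
set entries, then $\si_0\tau\si_1$ is legal and
$\tr(\si_0\tau\si_1)\su\tr(\si_0QQ'\si_1)$.
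\end{lemma}
\proof
Induction on the length of $\si_0$ gives:
\begin{quote}
$(*)$ If $\si_0\si$ and $\si'$ are legal and $\tr(\si')\su\tr(\si)$,
then $\si_0\si'$ is legal and $\tr(\si_0\si')\su\tr(\si_0\si)$.
\end{quote}
If $e$ is a single entry and $e\si$ is legal, then
$\tr(\si)\su\tr(e\si)$. So $(*)$ lets us delete any entry. Deleting all
but two points shows that the points increase.

In (b) we have $\tr(\si_1)\su Q'=\tr(Q')$. By $(*)$ the word $\tau\si_1$
is legal, and
$$\tr(\tau\si_1)\su\tr(\tau Q')\su Q\su\tr(QQ'\si_1).$$
Now apply $(*)$ once more.
\qed

The {\em type} of a word is obtained by replacing each point by the
symbol $\bullet$ and each $j$-set by the number $j$. The next lemma
shows that, when these numbers increase, choosing a legal word of a
given type amounts to choosing one subset of each component
independently.

\begin{lemma}\label{decode}
Let $\theta$ be a type of length $n$ whose numbers are strictly
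increasing. There are $s_m(\theta)\leq n+|U_{m+1}|$ such that $\tr$ is a
bijection from the legal words of type $\theta$ onto
$$\{A\su U: |A\cap U_m|=s_m(\theta)\mbox{ for all }m\}.$$
\end{lemma}
\proof
We use induction on $n$, and prove in addition that if all the numbers
in $\theta$ are at least $i$, then $s_m(\theta)=0$ unless $2^i$ divides
$m$, and
$$s_m(\theta)\leq n+|U_{m+2^i}|.$$
For the empty type all $s_m$ are zero.

In passing from $\theta$ to $\bullet\theta$, increase $s_0$ by one. A set
$A$ with the new sizes is the trace of exactly one legal word $t\si$ of
this type, since $t$ must be $\min(A\cap U_0)$ and $\tr(\si)$ must be
$A\sm\{t\}$.

In passing from $\theta$ to $j\theta$, all the numbers in $\theta$ are at
least $j+1$. So $s_m(\theta)=0$ unless $2^{j+1}$ divides $m$. For $m$
divisible by $2^{j+1}$ put
$$s_m(j\theta)=|U_{m+2^j}|,\qquad s_{m+2^j}(j\theta)=s_m(\theta),$$
and let the other values be zero. The trace of every legal word of type
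$j\theta$ has these sizes. Conversely, a set $A$ with these sizes is the
trace of exactly one such word $Q\si$. Namely, $Q$ is the part of $A$ in
the components whose index is divisible by $2^{j+1}$, and $\si$ is the
legal word of type $\theta$ with trace $\pi_Q^{-1}[A\sm Q]$. The
additional bound for $i\leq j$ follows from
$|U_{m+2^j}|\leq|U_{m+2^i}|$ and
$|U_{m+2^{j+1}}|\leq|U_{m+2^j+2^i}|$.
\qed

To get a Ramsey theorem we also have to control the numbers $j$. We do
this by making them points of another board. A {\em stack of height}
$h$ is a disjoint union $U$ of boards $U^0,\ldots,U^h$, where $U^h$ has
order $0$ and $U^l$ has order $|U^{l+1}_0|$ for $l<h$. Identify each
point of $U^{l+1}_0$ with its number of predecessors. An {\em object of
rank} $k\leq h$ is a sequence
$$z=(t^0,Q^0,t^1,Q^1,\ldots,Q^{k-1},t^k)$$
where $t^l\in U^l_0$ and $Q^l$ is a $t^{l+1}$-set of the board $U^l$. The
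$l$th word of $z$ is $t^lQ^l$ if $l<k$, it is $t^l$ if $l=k$, and it is
empty if $l>k$. The $l$th word of a finite sequence of objects is the
concatenation of their $l$th words. The sequence is {\em legal} if all
of its $h+1$ words are legal, and then its {\em trace} is the union of
their traces. For $X\su U$ it is {\em $X$-legal} if it is legal and its
trace is contained in $X$.

\begin{lemma}\label{exchange}
(Exchange Lemma) Every subsequence of an $X$-legal sequence is
$X$-legal. Suppose that $\bar v\,z\,z'\,\bar w$ is $X$-legal,
$z\,\bar y\,z'$ is legal, and the objects $z,z'$ have greater rank than
each object in $\bar y$. Then $\bar v\,\bar y\,\bar w$ is $X$-legal.
\end{lemma}
\proof
The first statement follows from Lemma \ref{words}(a). For the second,
consider each board $U^l$ separately. If the $l$th word of $\bar y$ is
empty, use Lemma \ref{words}(a) again. Otherwise the $l$th words of $z$
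and $z'$ have the form $tQ$ and $t'Q'$. Delete $t$ and $t'$ and apply
Lemma \ref{words}(b).
\qed

The important point is that the hypothesis on $\bar y$ mentions neither
$X$ nor $\bar v,\bar w$.

\begin{lemma}\label{ramsey}
(Ramsey Lemma) For all $h,b\geq1$ there are a stack $U$ of height $h$
and a monotone function $X\mapsto\|X\|\in\{-1,0,\ldots,h\}$ on its
subsets, with $\|U\|=h$, such that the following hold for every list
$\bar k$ of at most $2^h$ numbers $\leq h$.

(a) If $\|X\|\geq0$, there is an $X$-legal sequence with ranks $\bar k$.

(b) If $\|X\|\geq1$ and the $X$-legal sequences with ranks $\bar k$ are
colored with $b$ colors, there is $Y\su X$ with $\|Y\|\geq\|X\|-1$ such
that the $Y$-legal ones all have the same color.
\end{lemma}
\proof
List the components of the stack as $V_1,\ldots,V_c$ in the order
$$U^0_0,\;U^0_1,\;\ldots,\;U^1_0,\;U^1_1,\;\ldots,\;U^h_0.$$
We choose their sizes starting from the end, so the number of components
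of each board is known by the time we reach it. For a component $V$ let
$e(V)$ be the total size of the later components. Put
$R_V(0)=2^{h+1}+e(V)$. By the finite Ramsey theorem choose
$R_V(n+1)>R_V(n)$ with the following property. Given a set of size
$R_V(n+1)$ and at most $2^{e(V)}$ colorings, each of which colors its
$s$-element subsets with $b$ colors for some $s\leq R_V(0)$, there is a
subset of size $R_V(n)$ homogeneous for all of them. Let $|V|=R_V(h)$.
Define $\|X\|$ to be the largest $n\leq h$ such that
$|X\cap V|\geq R_V(n)$ for every $V$, or $-1$ if there is none.

Fix $\bar k$. The words of a sequence with these ranks have length at
most $2^{h+1}$. The type of the $h$th word is fixed. For $l<h$ the type
of the $l$th word is determined by the points of the $(l+1)$st word, and
if that word is legal, then these points strictly increase. Apply
Lemma \ref{decode} to $U^h,\ldots,U^0$ in turn. It shows that the trace
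is a bijection from the legal sequences with ranks $\bar k$ onto the
sets $A$ obtained as follows. For $i=c,\ldots,1$ choose $A\cap V_i$ to be
an arbitrary subset of $V_i$ of a certain size $s\leq R_{V_i}(0)$, where
$s$ is determined by the part $A_{>i}=A\cap\bigcup_{i'>i}V_{i'}$ already
chosen. This proves (a).

For (b), regard the coloring as a coloring of traces and let $n=\|X\|$.
For $i=1,\ldots,c$ we choose $Y_i\su X\cap V_i$ of size $R_{V_i}(n-1)$ so
that, among the traces $A\su X$ with $A\cap V_{i'}\su Y_{i'}$ for all
$i'\leq i$, the color depends only on $A_{>i}$. Suppose this has been
done below $i$. Every admissible choice of $A_{>i-1}$ inside $X$ can be
completed inside $Y_{i-1},\ldots,Y_1$, and so it receives a well-defined
color. Thus each of the at most $2^{e(V_i)}$ possibilities for $A_{>i}$
induces a coloring of the subsets of $X\cap V_i$ of the appropriate
size. Take $Y_i$ homogeneous for all of these. Then $Y=\bigcup_iY_i$
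works.
\qed

Next we choose the index set. A {\em gap} of a subset $S$ of a linear
order $L$ is a maximal nonempty convex subset of $L$ disjoint from $S$.

\begin{lemma}\label{order}
There is a linear order $L$ of size $\ka$ such that, for every
uncountable $\lam$, each $S_0\su L$ of size at most $\lam$ is contained
in an uncountable $S\su L$ of size at most $\lam$ which has at most
$\lam$ gaps, all of cofinality and coinitiality $\om_1$.
\end{lemma}
\proof
Let $L$ be the group of finitely supported functions from $\ka+1$ to
${\mathbb Z}$, where two functions are compared at the largest ordinal at
which they differ. Let $e_\ga$ be the unit vector at $\ga$, and let
$L(C)$ be the subgroup of functions supported in $C$.

Let $C_0\su\ka+1$ be a closed set of size at most $\lam$ with
$0,\ka\in C_0$ and $S_0\su L(C_0)$. Put
$$C=\{\be+\eta:\be\in C_0,\ \eta<\om_1\}\cap(\ka+1),\qquad S=L(C).$$
Suppose $x\notin S$, and let $\ga$ be the largest ordinal outside $C$
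with $x(\ga)\neq0$. Let $\ep$ be the least element of $C$ above $\ga$ and
let $\de=\max(C_0\cap\ga)+\om_1$. Then $\de\leq\ga<\ep$, and $C\cap\ep$
is a cofinal subset of $\de$. Let $c\in S$ be the part of $x$ on
$[\ep,\ka]$, decreased by $e_\ep$ in case $x(\ga)<0$. Then $x$ belongs to
the convex set
$$\Gamma=\{y\in L: c+v<y<c+e_\ep-v\mbox{ for all }v\in L(\de)\}.$$
An element of $S$ between $c$ and $c+e_\ep$ differs from one of them by
an element of $L(\de)$, so $\Gamma$ misses $S$. Since $S\cap L(\de)$ is
cofinal in $L(\de)$, the set $\Gamma$ is a gap. It is determined by $c$
and $\ep$, so there are at most $\lam$ gaps. The decreasing sequence
$(c+e_\de-e_\be:\be<\de)$ is coinitial in $\Gamma$, and $\de$ has
cofinality $\om_1$. Finally, $y\mapsto 2c+e_\ep-y$ reverses $\Gamma$.
\qed

We can now define the forcing. By induction on $n$ put
$$b_n=\prod_{i<n}|O_i|^{2^{h_i}},\qquad h_n=2^{nb_n},$$
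let $U(n)$ be the stack given by Lemma \ref{ramsey} for $h=h_n$ and
$b=2^{b_n}$, and let $O_n$ be its finite set of objects. A condition
$p\in\poset$ consists of the following data, which we mark with a
superscript $p$ when necessary.

\begin{enumerate}
\item A number $m$ and finite subsets $u_0\su u_1\su\cdots$ of $L$ with
$u_n=\emptyset$ for $n<m$. Their union is $\supp(p)$. An index $a$ is
{\em active} at level $n$ if $a\in u_n$.
\item For each $a\in\supp(p)$, a {\em rank function} $k_a\in\om^\om$ and
a {\em trunk} $s_a$. The trunk assigns an object $s_a(n)\in O_n$ to each
of the finitely many levels $n$ at which $a$ is not active.
\item For each $n\geq m$, a set $X_n\su U(n)$ and a number $d_n\in\om$.
\end{enumerate}
The {\em reserve} of $p$ at a level $n\geq m$ is
$$\rho_n(p)=\|X_n\|-d_n-\log_2(1+|u_n|)-\max\{k_a(n):a\in u_n\},$$
where $\max\emptyset=0$. For $N\geq m$, call $p$ {\em $(M,N)$-large} if
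$\rho_n(p)\geq2^{Mb_n}$ for all $n\geq N$. We require of a condition that
all its reserves are nonnegative, and that for every $M\in\om$ it is
$(M,N)$-large for some $N$. The second requirement survives halving the
reserves or subtracting a constant from them. Taking $m=0$,
$u_n=\emptyset$, $X_n=U(n)$, and $d_n=0$ gives a condition.

For $n\geq m$ let $\val(p,n)$ be the set of $X_n$-legal sequences
$(z_a:a\in u_n)$, listed in the order of $L$, in which $z_a$ has rank
$k_a(n)$. Since the reserve is nonnegative, Lemma \ref{ramsey} applies to
this list of ranks, and $\val(p,n)\neq\emptyset$.

Define $q\leq p$ iff $m^q\geq m^p$, $\supp(q)\supseteq\supp(p)$, and
\begin{enumerate}
\item $k^q_a=k^p_a$ and $s^q_a\supseteq s^p_a$ for $a\in\supp(p)$,
\item $(s^q_a(n):a\in u^p_n)\in\val(p,n)$ for $m^p\leq n<m^q$, and
\item $u^q_n\cap\supp(p)=u^p_n$, $X^q_n\su X^p_n$, and $d^q_n\geq d^p_n$
for $n\geq m^q$.
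\end{enumerate}
This is transitive because subsequences of $X$-legal sequences are
$X$-legal.

Let $[p]$ be the compact set of all $y=(y_a:a\in\supp(p))$ such that
$y_a\in\prod_nO_n$ extends $s_a$ and $(y_a(n):a\in u_n)\in\val(p,n)$ for
all $n\geq m^p$. If $q\leq p$, then members of $[q]$ restrict to members
of $[p]$. For $N\geq m^p$ put
$$\pos(p,N)=\prod_{m^p\leq n<N}\val(p,n).$$
This set has at most $b_N$ elements, and each $y\in[p]$ determines one of
them, which we call $y|N$. Write $q\leq_Np$ if $q\leq p$,
$m^q=m^p\leq N$, and $p$ and $q$ have the same $(u_n,X_n,d_n)$ at the
levels below $N$.

We will use five operations on conditions.

{\em Lengthening trunks.} For $t\in\pos(p,N)$, the condition $p\wedge t$
is obtained by appending the objects in $t$ to the trunks, so that no
index is active below $N$, and changing $m$ to $N$. If $q\leq p$ and
$m^p\leq N\leq m^q$, then $q\leq p\wedge t$ for exactly one
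$t\in\pos(p,N)$. By lengthening trunks we can make all reserves exceed
any given constant.

{\em Adding indices.} New indices may be added with any trunks, rank
functions, and first active levels $\geq m$, provided that the reserves
drop by at most a constant and stay nonnegative. Adding one index with
rank function zero costs at most $1$. So for each $a\in L$ the conditions
with $a$ in their support are dense.

{\em Restriction.} For $E\su L$ let $\poset_E$ be the set of conditions
with support contained in $E$. Let $p\res E$ be obtained from $p$ by
discarding the indices outside $E$. Then $p\leq p\res E\in\poset_E$, and
$p\leq v\in\poset_E$ implies $p\res E\leq v$.

{\em Grafting.} Suppose $r\leq p$ and $N=m^r$. Let $p*r$ be the condition
with $m=m^p$ which has the $(u_n,X_n,d_n)$ of $p$ below $N$ and those of
$r$ from $N$ on. The indices in $\supp(p)$ keep their trunks from $p$,
and the others keep their trunks from $r$. Then $p*r\leq_Np$, and
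$(p*r)\wedge t=r$ for the $t\in\pos(p,N)$ with $r\leq p\wedge t$.

{\em Fusion.} Suppose $N_0<N_1<\cdots$, $M_i\to\infty$, and
$p_{i+1}\leq_{N_i}p_i$ is $(M_i,N_i)$-large for each $i$. The data at
each level are eventually constant. The limit $q$ has the reserves of
$p_{i+1}$ at the levels in $[N_i,N_{i+1})$. So it is a condition, and
$q\leq_{N_i}p_i$ for all $i$.

If $G$ is $\poset$-generic, let $g_a\in\prod_nO_n$ be the union of the
trunks of $a$ in the conditions of $G$, and let $g=(g_a:a\in L)$. For
$p\in G$ the restriction $y=g\res\supp(p)$ belongs to $[p]$, and
$p\wedge(y|N)\in G$ for all $N\geq m^p$.

\begin{lemma}\label{cc}
$\poset$ has the $\om_2$-chain condition.
\end{lemma}
\proof
Take $\om_2$ conditions. We may assume that all their reserves are at
least $1$. By CH and the $\Delta$-system lemma, two of them have the same
restriction to the intersection of their supports (so the same $m$,
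$X_n$, $d_n$), and at each level have the same number of active indices
and the same maximal rank. Take the union of their sets $u_n$ at each
level. This lowers the reserves by at most $1$ and gives a common
extension.
\qed

For the next two lemmas fix $E\su L$, work in $\poset_E$, and let
$D\su\poset_E$ be open. Say that $q$ {\em secures} $D$ if for some $N$ we
have $q\wedge t\in D$ for all $t\in\pos(q,N)$. The same is then true for
all larger $N$, and every extension of $q$ secures $D$. Also, if
$q\wedge t$ secures $D$ for every $t\in\pos(q,N)$, then $q$ secures $D$.

\begin{lemma}\label{halving}
If $p$ is $(M+1,N)$-large, there is an $(M,N)$-large $q\leq_Np$ with the
following property. Whenever $t\in\pos(q,N)$ and some $r\leq q\wedge t$
with $m^r=N$ belongs to $D$, the condition $q\wedge t$ secures $D$.
\end{lemma}
\proof
List $\pos(p,N)$ as $t_0,\ldots,t_{c-1}$, where $c\leq b_N$. Starting
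with $q_0=p$ we define $q_{i+1}\leq_Nq_i$ so that
$$\rho_n(q_i)\geq2^{(M+1)b_n-i}\quad\mbox{for all }n\geq N.$$
At step $i$ let $\theta_n=2^{(M+1)b_n-i-1}$.

Case 1. Some $r\leq q_i\wedge t_i$ with $m^r=N$ secures $D$ and has
$\rho_n(r)\geq\theta_n$ for all $n\geq N$. Put $q_{i+1}=q_i*r$.

Case 2. There is no such $r$. Obtain $q_{i+1}$ from $q_i$ by adding
$\theta_n$ to $d_n$ for every $n\geq N$. This uses at most half of each
reserve.

The condition $q=q_c$ is $(M,N)$-large. Suppose $r\leq q\wedge t_i$,
$m^r=N$, and $r\in D$. If Case 1 held at step $i$, then
$q\wedge t_i\leq q_{i+1}\wedge t_i$ secures $D$. Suppose Case 2 held.
Choose $N'\geq N$ with $\rho_n(r)\geq\theta_n$ for all $n\geq N'$, and
obtain $r'$ from $r$ by subtracting $\theta_n$ from $d_n$ for
$N\leq n<N'$. Then $r'\leq q_i\wedge t_i$ and $\rho_n(r')\geq\theta_n$ for
all $n\geq N$. Moreover $r'\wedge t=r\wedge t\in D$ for all
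$t\in\pos(r',N')$. So $r'$ puts step $i$ in Case 1, a contradiction.
\qed

\begin{lemma}\label{pure}
If $D$ is dense below $p$ and $p$ is $(M+2,N)$-large, then some
$(M,N)$-large $q\leq_Np$ secures $D$.
\end{lemma}
\proof
Let $p_0=p$ and $N_0=N$. Given an $(M+2+i,N_i)$-large $p_i$, use
Lemma \ref{halving} to get an $(M+1+i,N_i)$-large
$p_{i+1}\leq_{N_i}p_i$, and choose $N_{i+1}>N_i$ so that $p_{i+1}$ is
$(M+3+i,N_{i+1})$-large. The fusion $\bar p\leq_Np$ is $(M+1,N)$-large
and satisfies:
\begin{quote}
$(**)$ If $t\in\pos(\bar p,N_i)$ and some $r\leq\bar p\wedge t$ with
$m^r=N_i$ is in $D$, then $\bar p\wedge t$ secures $D$.
\end{quote}

Fix $i$. Let $T^i_{N_i}$ be the set of $t\in\pos(\bar p,N_i)$ such that
$\bar p\wedge t$ secures $D$. For $n=N_i-1,\ldots,N$, color each
$\bar z\in\val(\bar p,n)$ by the set
$$\{t\in\pos(\bar p,n):t^\frown\bar z\in T^i_{n+1}\}.$$
There are at most $2^{b_n}$ colors. By the Ramsey Lemma we can shrink
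$X^{\bar p}_n$ to a set $Y^i_n$, losing at most $1$ in norm, so that all
$Y^i_n$-legal $\bar z$ have the same color. Call this color $T^i_n$. For
$n\geq N_i$ put $Y^i_n=X^{\bar p}_n$. Let $q_i$ be $\bar p$ with $Y^i_n$
in place of $X^{\bar p}_n$ for all $n\geq N$. Then $q_i\leq_Np$ is
$(M,N)$-large. For $t\in\pos(q_i,N_i)$ we have
$q_i\wedge t=\bar p\wedge t$, and
$$t\in T^i_{N_i}\quad\mbox{iff}\quad t\res N\in T^i_N.$$
So it is enough to find $i$ with $T^i_N=\pos(p,N)$.

By compactness there is $(Y_n:n\geq N)$ each finite initial segment of
which agrees with $(Y^i_n:n\geq N)$ for infinitely many $i$. Let
$q_\infty$ be $\bar p$ with these $Y_n$ in place of the $X^{\bar p}_n$. It
is a condition. For each $t_0\in\pos(p,N)$ choose
$r\leq q_\infty\wedge t_0$ in $D$. By lengthening trunks we may assume
that all these conditions have $m^r=N_j$ for one $j$. Take $i\geq j$ with
$Y^i_n=Y_n$ for $N\leq n<N_j$.

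Given $t_0$ and its $r$, we have $r\leq\bar p\wedge t$ for some
$t\in\pos(q_\infty,N_j)=\pos(q_i,N_j)$ extending $t_0$. By $(**)$,
$\bar p\wedge t$ secures $D$. Hence any extension of $t$ in
$\pos(q_i,N_i)$ is in $T^i_{N_i}$, and so $t_0\in T^i_N$.
\qed

Let $\dot x$ be a name for an $\om$-sequence of ordinals. Say that $p$
{\em reads $\dot x$ by $f$} if $f$ is a continuous function on $[p]$,
coded in the ground model, and $p$ forces
$\dot x=f(\dot g\res\supp(p))$. Here the ordinals are discrete, so each
coordinate of $f(y)$ depends only on $y|N$ for some fixed $N$.

\begin{lemma}\label{reading}
For every such $\dot x$ the conditions which read $\dot x$ form a dense
open set. $\poset$ preserves cofinalities and forces $\cont=\ka$.
\end{lemma}
\proof
Let $D_i$ be the set of conditions deciding $\dot x(i)$. Given $p_i$,
choose $N_i$, larger than the previous ones, so that $p_i$ is
$(i+2,N_i)$-large. Lemma \ref{pure} with $E=L$ gives an $(i,N_i)$-large
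$p_{i+1}\leq_{N_i}p_i$ securing $D_i$. The fusion $q$ secures every
$D_i$. Let $f(y)(i)$ be the value which $q\wedge(y|N)$ forces for
$\dot x(i)$ when $N$ is large. Then $q$ reads $\dot x$ by $f$. Any
extension of $q$ reads $\dot x$ by $f$ composed with a restriction.

Each coordinate of $f$ has finite range, so every countable set of
ordinals in the extension is covered by a countable set of the ground
model. With Lemma \ref{cc} this shows that cofinalities are preserved.
There are $\ka^\om=\ka$ pairs $(p,f)$ with $f:[p]\to2^\om$, so
$\cont\leq\ka$. The $g_a$ are distinct, because the objects in a legal
sequence have distinct first points.
\qed

We turn to the proof of Theorem \ref{main}. Let $\lam$ have uncountable
cofinality, so that $\lam^\om=\lam$ in the ground model. We verify
$D(\lam)$ in the extension.

Let $\dot W_\xi$ for $\xi<\lam$ be names for open sets, and let $\dot A$
name their intersection. For $w\in2^{<\om}$ write $[w]$ for the basic
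clopen set. For each $\xi$ and $w$ choose an antichain $I_{\xi,w}$ which
is maximal among the conditions forcing $[w]\su\dot W_\xi$. By
Lemma \ref{cc} the supports of the members of all these antichains are
contained in a set $S$ as in Lemma \ref{order}. Obtain $S'$ from $S$ by
adding, for each gap of $S$, a subset of size $\om_1$ which is cofinal
and coinitial in the gap. Then $|S'|\leq\lam$. From now on a gap means a
gap of $S$.

Suppose that $p$ forces $\dot x\in\dot A$, reads $\dot x$ by $f$, and has
all its reserves at least $3$. Since $\supp(p)$ is countable, for each
gap $\Gamma$ meeting it we can choose
$\Gamma^-,\Gamma^+\in\Gamma\cap S'$ with
$$\Gamma^-<a<\Gamma^+\quad\mbox{for all }a\in\Gamma\cap\supp(p).$$
Add these indices to $p$. Make $\Gamma^-$ and $\Gamma^+$ active at
exactly the levels $n$ with $u^p_n\cap\Gamma\neq\emptyset$, and give them
the rank function
$$n\mapsto1+\max\{k_a(n):a\in u^p_n\}.$$
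This costs at most $1+\log_23<3$, so we obtain a condition $p^+\leq p$.
Let $\dot K$ name the compact set
$$K=\{f(y\res\supp(p)):y\in[p^+]\mbox{ and }y_a=g_a
\mbox{ for all }a\in\supp(p^+)\cap S'\}.$$
Clearly $p^+$ forces $\dot x\in\dot K$.

\bigskip\noindent
{\bf Claim.} $p^+$ forces $\dot K\su\dot A$.

\bigskip
The theorem follows from the Claim. Conditions of the form $p^+$ are
dense below any condition forcing $\dot x\in\dot A$, so in the extension
$A$ is a union of sets of the form $K$. To count these, enumerate
$\supp(p^+)$ in the ground model and transfer $[p^+]$ and $f$ along the
enumeration. We see that $K$ is determined by $g$, a real of the ground
model, and a countable sequence of elements of $S'$ which lies in the
ground model. So there are at most $\lam^\om=\lam$ of them.

To prove the Claim, suppose that $r\leq p^+$ forces that $\dot y$ is as
in the definition of $\dot K$ and that
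$f(\dot y\res\supp(p))\notin\dot W_\xi$, for a certain $\xi<\lam$.
Lengthen the trunks of $r$ until all reserves are at least $1$. Then add
for each index of $r$ a new twin in $S$, with the same rank function and
the same active levels. This is possible because $S$ is uncountable, and
it costs at most $1$. So we may assume:
\begin{quote}
$(\dagger)$ At every level at least half of the active indices of $r$ are
in $S$, and the maximal rank is the same for $r$ as for $r\res S$.
\end{quote}

Put $E=S\cup\supp(p)$. Note that $E$ contains none of the $\Gamma^\pm$.
Let $D$ be the set of $q\leq p$ in $\poset_E$ for which there are
$w\in2^{<\om}$ and $v\in I_{\xi,w}$ such that
$$q\leq v\quad\mbox{and}\quad
f(y\res\supp(p))\in[w]\mbox{ for all }y\in[q].$$
The second requirement concerns only finitely many levels, so it is
absolute. The set $D$ is open in $\poset_E$. It is also dense below $p$
in $\poset_E$. For if $q_0\leq p$ is in $\poset_E$, then $q_0$ forces
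$\dot x\in\dot W_\xi$. So there are $w$, $v\in I_{\xi,w}$, and
$q_1\leq q_0,v$ in $\poset$ such that $q_1$ forces $\dot x\in[w]$.
Lengthen the trunks of $q_1$ until they determine the first $|w|$ digits
of $f$. Then $q_1\res E$ extends $q_0$ and belongs to $D$.

Let $q=p*(r\res E)$, and choose $N\geq m^r$ so that $q$ is $(2,N)$-large.
By Lemma \ref{pure} there is a $(0,N)$-large $q'\leq_Nq$ in $\poset_E$
which secures $D$. The indices of $q'$ which are not in $\supp(q)$ lie in
$S\sm\supp(r)$. Define $r'\leq_Nr$ by adding these indices to $r$, with
their trunks and rank functions from $q'$, and putting
$$u^{r'}_n=u^r_n\cup u^{q'}_n,\qquad X^{r'}_n=X^{q'}_n,\qquad
d^{r'}_n=d^{q'}_n\qquad(n\geq N).$$
For $n\geq N$ we have $u^r_n\cap S\su u^{q'}_n$, so $(\dagger)$ gives
$\rho_n(r')\geq\rho_n(q')-1\geq0$. Hence $r'$ is a condition. At every
level $n\geq m^r$ the conditions $q'$ and $r'\res E$ have the same
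$(u_n,X_n,d_n)$.

Let $G$ be generic with $r'\in G$, and let $y$ be the value of $\dot y$.
Define $y'$ on $\supp(q')$ by
$$y'_a=y_a\mbox{ for }a\in\supp(p),\qquad y'_a=g_a\mbox{ for }a\in S.$$
The two clauses agree where both apply. We show that $y'\in[q']$.

Each $y'_a$ extends the trunk of $a$ in $q'$, since this is its trunk in
$p$ if $a\in\supp(p)$ and its trunk in $r'$ otherwise. At the levels
$m^p\leq n<m^r$ the requirement of $q'$ is that of $p$, which $y$
satisfies. Now let $n\geq m^r$ and $X=X^{r'}_n=X^{q'}_n$. Consider the
objects $g_a(n)$ for $a$ in the set
$$(u^{r'}_n\cap S)\;\cup\;
\{\Gamma^-,\Gamma^+:\Gamma\mbox{ is a gap meeting }u^p_n\}.$$
This is a subset of $u^{r'}_n$, so they form an $X$-legal sequence. In it
each $\Gamma^-$ is immediately followed by $\Gamma^+$. Since $y\in[p^+]$
and $y$ agrees with $g$ at $\Gamma^\pm$, the sequence
$$g_{\Gamma^-}(n),\quad(y_a(n):a\in u^p_n\cap\Gamma),\quad
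g_{\Gamma^+}(n)$$
is legal, and its two ends have greater rank than the objects between
them. Apply the Exchange Lemma to each of these finitely many gaps in
turn. The result is the sequence $(y'_a(n):a\in u^{r'}_n\cap E)$, which
is therefore $X$-legal. So $y'\in[q']$.

Since $q'$ secures $D$, there is $N'\geq N$ such that
$q''=q'\wedge(y'|N')$ belongs to $D$. Let $w$ and $v$ witness this. As
$y'\in[q'']$, we have $f(y\res\supp(p))\in[w]$. Let $r''\in G$ be
obtained by lengthening the trunks of $r'$ along $g$ up to level $N'$.
Because $y'$ agrees with $g$ on $S$, we have $r''\res S=q''\res S$. Since
$v\in\poset_S$, this gives
$$r''\leq q''\res S\leq v.$$
So $v\in G$, and $f(y\res\supp(p))\in[w]\su W_\xi$. This contradicts
$r\in G$, and proves the Claim and Theorem \ref{main}.
\qed

\begin{remark}
In this model, for each $\lam$ of uncountable cofinality, the
$\lam$-Borel sets are closed under projection, since projections of
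compact sets are compact. In particular every projective set is a union
of $\om_1$ compact sets. A $\lam$-Borel set of size greater than $\lam$
contains a perfect set. Every $\lam$-Borel relation
$\bigcup_{\xi<\lam}K_\xi$ has a $\lam$-Borel uniformization: send $x$ to
the leftmost point of the first nonempty section $(K_\xi)_x$.
\end{remark}

Our second theorem shows that Theorem \ref{main} covers every
$\lam<\cont$ at which decomposition is possible. Here $\dd$ is the
dominating number and $\non({\mathcal N})$ is the least size of a set
which is not Lebesgue null. The inequality $\dd\leq\lam$ is a standard
observation. The Sacks model has $\non({\mathcal N})=\om_1<\cont$, so the
last inequality generalizes the failure of $D(\om_1)$ found there in
\cite{cp}.

\begin{theorem}\label{zfc}
Suppose $\om\leq\lam<\cont$ and $D(\lam)$ holds. Then $\lam$ has
uncountable cofinality and $\dd\leq\lam<\non({\mathcal N})$.
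\end{theorem}
\proof
A $G_\de$ copy of $\om^\om$ is a union of $\lam$ compact sets, so
$\dd\leq\lam$. In particular $\lam$ is uncountable.

Let $X\su2^\om$ have size $\lam$. The set $X^\om$ is $\lam$-Borel in
$(2^\om)^\om$. Compact subsets of $X$ are countable, so each compact
subset of $X^\om$ is contained in $C^\om$ for some countable $C\su X$.
Hence $X^\om$ is covered by $\lam$ such sets $C^\om$. If $\lam$ had
countable cofinality, we could divide these $C$ into families
${\mathcal C}_n$ $(n<\om)$ of size less than $\lam$ and choose
$x_n\in X\sm\bigcup{\mathcal C}_n$. Then $(x_n:n<\om)$ would not be
covered.

Now assume $\non({\mathcal N})\leq\lam$. We first find a family
${\mathcal F}$ of at most $\lam$ continuous maps $2^\om\to2^\om$ such that
every perfect set is mapped onto $2^\om$ by one of them. Since
$\dd\leq\lam$, there are $\lam$ strictly increasing sequences
$(i_n:n<\om)$ such that for each $e\in\om^\om$ one of them satisfies
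$i_{n+1}\geq e(i_n)$ for all $n$. For each of these consider the space of
all $\varphi=(\varphi_n:n<\om)$ with $\varphi_n:2^{i_{n+1}}\to2$, under
the coin tossing measure. Choose in it a set of outer measure one and
size at most $\lam$, by closing a nonnull set under finite changes. Let
${\mathcal F}$ consist of the maps
$$F_\varphi(x)(n)=\varphi_n(x\res i_{n+1})$$
for all the chosen $\varphi$.

Given a perfect tree $T$, choose $e$ so that each node of $T$ of length
$i$ has at least $2i+3$ extensions in $T$ of length $e(i)$, and take a
corresponding $(i_n)$. The probability that $\varphi_n$ is constant on
the extensions in $T$ of some node of $T$ of length $i_n$ is at most
$$2^{i_n}\cdot2\cdot2^{-2i_n-3}\leq2^{-n-2}.$$
These bounds sum to $1/2$, so for one of the chosen $\varphi$ this
happens for no $n$. Then $F_\varphi$ maps the set of branches of $T$ onto
$2^\om$.

Let $H:2^\om\times2^\om\to2^\om$ be a Borel function such that every
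continuous map $2^\om\to2^\om$ is $H(c,\cdot)$ for some $c$. The set
$$B=\{(x,y):y\neq H(F(x),x)\mbox{ for all }F\in{\mathcal F}\}$$
is $\lam$-Borel, and its vertical sections are nonempty because
$\lam<\cont$. By $D(\lam)$ it has a compact subset with uncountable
projection. The leftmost point of a section of this subset is a Borel
function of $x$, so it is continuous on some perfect set $P$. Extend it
from $P$ to a continuous map $H(c,\cdot)$ on $2^\om$. Choose
$F\in{\mathcal F}$ and $x\in P$ with $F(x)=c$. Then $(x,H(F(x),x))\in B$,
a contradiction.
\qed

\begin{remark}
Let ${\mathcal M}$ be the meager ideal. Since
$\non({\mathcal N})\leq\max(\dd,\non({\mathcal M}))$, see Bartoszy\'nski
and Judah \cite{bj}, every model for Question \ref{bltq} satisfies
$\dd=\om_1<\non({\mathcal M})$. So it cannot come from a finite support
iteration of nontrivial ccc posets whose length has uncountable
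cofinality. The usual countable support iterations, on the other hand,
give $\cont\leq\om_2$.
\end{remark}

\begin{remark}
If $\ka$ is inaccessible in the ground model, then in the extension
$\cont$ is weakly inaccessible and every $(<\cont)$-Borel set is a union
of fewer than $\cont$ compact sets.
\end{remark}

\begin{question}
What is the length of the $\aleph_\om$-Borel hierarchy in the model of
Theorem \ref{main} when $\ka>\aleph_\om$?
\end{question}

\begin{question}
Can CH fail while every set of reals definable from an $\om_1$-sequence
of ordinals is a union of $\om_1$ compact sets?
\end{question}

\end{document}
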